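\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\cost}{\mathrm{SC}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bx}{box}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Optimal Strategic Facility Location with $p$-Norm Social Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study strategyproof location of one facility in $\ell_q(\R^d)$ when the social cost is the $p$-norm of the agents' distances. Hastings (2026) proved that the coordinate-wise median (CM) is a $3$-approximation in every dimension. Its exact dimension-independent ratio was known only for $p\in\{1,q,2q\}$ and for the Euclidean maximum cost. We determine this ratio for all $p$ and $q$, and we compare it with every other deterministic strategyproof mechanism.
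\begin{itemize}
\item The ratio is an explicit maximum over three real parameters. It equals the planar ratio $2^{1-1/\max(p,q)}$ exactly when $p_0(q)\le p\le 2q$, for an explicit threshold $p_0(q)\le q$. In Euclidean space this is the range $1.44\ldots\le p\le4$.
\item Among all monotone symmetric norm objectives, the worst is always the utilitarian or the egalitarian one. In Euclidean space the constant $3$ improves to the tight value $1+\sqrt2$.
\item For all $1\le p<\infty$ and $1<q<\infty$, no deterministic strategyproof mechanism has a better guarantee over all populations and dimensions. Anonymity and continuity are not assumed. For $q=2$ this holds in each fixed dimension, which answers a question of Hastings and extends Jia's (2026) result for $p=1$.
\end{itemize}
\end{abstract}

\section{Introduction}

In strategic facility location, $n$ agents report points of a normed space and a mechanism places one facility, without payments. Each agent's cost is her distance to the facility, and the mechanism is \emph{strategyproof} if no false report can lower that cost. Following \citet{PT13}, mechanisms are compared by how well they approximate the optimal social cost. We work in $\ell_q(\R^d)$ and aggregate costs by a $p$-norm, which ranges from the utilitarian objective ($p=1$) to the egalitarian one ($p=\infty$).

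The standard deterministic mechanism is the coordinate-wise median (CM). Let $\rho_d(p,q)$ be its worst approximation ratio in dimension $d$, over all numbers of agents, and let
\[
\rho(p,q)=\sup_d\rho_d(p,q).
\]
There are two basic questions. What is this ratio, and can another deterministic strategyproof mechanism beat it? What is known depends on the dimension.

\paragraph{The line ($d=1$).} The ratio is $2^{1-1/p}$, and it cannot be beaten \citep{FSY17}.

\paragraph{The plane ($d=2$).} \citet{H26} proved that $\rho_2(p,q)=2^{1-1/\max(p,q)}$. \citet{CLW26} obtained the case $q=2$ independently. In the Euclidean plane, CM is optimal among anonymous mechanisms \citep{GH23}.

\paragraph{Higher dimensions ($d\ge3$).} \citet{GJ25} determined $\rho(1,q)$, and \citet{BT26} showed that $\rho(\infty,2)=1+\sqrt2$. \citet{H26} proved that CM is a $3$-approximation for every monotone symmetric norm objective. For $p$-norms he obtained the exact value $2^{1-1/p}$ when $p\in\{q,2q\}$. His other explicit bounds are $1+2^{1/p}$ for $p<2q$ and $1+2^{1/q}$ for $p>2q$. He also asked whether CM is optimal in $\ell_2(\R^d)$ for every $p$. \citet{J26} proved that it is for $p=1$, as the population grows.

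\subsection{Our Contributions}

\paragraph{The exact ratio for $p$-norm social costs.} Our first result determines $\rho(p,q)$ on the whole parameter range. Set $p_0(1)=1$. For $1<q<\infty$, let $p_0(q)$ be the unique solution $p\in(1,q)$ of
\begin{equation}\label{eq:p0}
1+(q/p)^{1/(p-1)}=2^{(1-1/q)\,p/(p-1)} .
\end{equation}

\begin{theorem}\label{thm:exact}
For $1\le p,q<\infty$,
\begin{equation}\label{eq:formula}
\rho(p,q)^p=\max_{\substack{0\le\theta\le1/2\\ w,z\ge0}}\;
\frac{(\theta^{1/q}+w)^p+(1-2\theta)(1+z)^p}{(1-\theta+w^q)^{p/q}+(1-2\theta)z^p}.
\end{equation}
This gives $\rho(p,q)=2^{1-1/\max(p,q)}$ if $p_0(q)\le p\le2q$, and a strictly larger value otherwise. At the endpoints, $\rho(\infty,q)=1+2^{1/q}$ for $1\le q\le\infty$, and $\rho(p,\infty)^p=\max_{z\ge0}\frac{2^p+(1+z)^p}{1+z^p}$ for $p<\infty$.
\end{theorem}

In particular, when $p_0(q)\le p\le 2q$ the planar ratio is the exact ratio in \emph{every} dimension $d\ge2$. In Euclidean space $p_0(2)\approx1.441$, so the ratio is $\sqrt2$ for $p_0(2)\le p\le2$ and $2^{1-1/p}$ for $2\le p\le4$. For $p=3$, for example, the bound $1+2^{1/3}\approx2.26$ becomes $2^{2/3}\approx1.59$.

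\paragraph{The exact ratio for monotone symmetric norms.} We next replace the constant $3$ by the best possible one for each $q$.

\begin{theorem}\label{thm:norms}
For $1\le q\le\infty$, the supremum of the approximation ratio of CM in $\ell_q(\R^d)$, over all $n$, $d$ and monotone symmetric norm objectives, is $\max\{\rho(1,q),\,1+2^{1/q}\}$.
\end{theorem}

This value is $1+\sqrt2$ for $q=2$, and it is below $3$ whenever $1<q<\infty$.

\paragraph{Optimality among deterministic mechanisms.} Let $\beta_{n,d}(p,q)$ be the infimum of the approximation ratios of all deterministic strategyproof mechanisms for $n$ agents in $\ell_q(\R^d)$.

\begin{theorem}\label{thm:optimal}
Let $1\le p<\infty$, $1<q<\infty$ and $d\ge1$. Then
\[
\rho_{\lceil d/2\rceil}(p,q)\le\liminf_{n\to\infty}\beta_{n,d}(p,q)\le\limsup_{n\to\infty}\beta_{n,d}(p,q)\le\rho_d(p,q).
\]
If $q=2$, then $\lim_n\beta_{n,d}(p,2)=\rho_d(p,2)$.
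\end{theorem}

Letting $d\to\infty$, we see that \eqref{eq:formula} describes the best guarantee of any deterministic strategyproof mechanism over all populations and dimensions. Letting also $p\to\infty$, we see that for $1<q<\infty$ no such mechanism beats the constant of Theorem~\ref{thm:norms} for all $p$-norms at once. Theorem~\ref{thm:optimal} is false for $p=\infty$, and for general $q$ its lower bound cannot be raised to $\rho_d$ (Remark~\ref{rem:sharp}).

\subsection{Related Work}

\paragraph{Programs for the median.} \citet{GJ25} introduced the idea of summarizing an agent by one number, the share of the optimal facility carried by her positive coordinates. \citet{H26} extended their program to $p$-norms and used weak majorization for general norms. We build on both. His relaxation bounds the contribution of an agent by a function of that share using inequalities that are not tight in general. We keep a second parameter for each agent, and the resulting program is exact.

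\paragraph{Strategyproof mechanisms.} The classical characterizations are due to \citet{M80} on the line and to \citet{KR84} and \citet{PSS93} in the Euclidean plane. \citet{J26} treats Euclidean space of any dimension. He proves that unanimous strategyproof mechanisms are continuous, extracts anonymous mechanisms from large populations, and shows that anonymous translation-equivariant mechanisms with bounded individual influence are coordinate-wise order statistics.

Our proof of Theorem~\ref{thm:optimal} follows the same outline. Several of its ingredients appear in his Euclidean argument: fixing a few agents at the origin, the absorbing point of a two-agent rule, and nested box-shaped option sets. His arguments are formulated with the Euclidean inner product, so we give separate proofs that work in $\ell_q$, and we use none of his theorems. The final reflection step is due to \citet{GH23} in the plane and to \citet{J26} in $\R^d$.

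\section{Preliminaries}

\subsection{Notation and Terminology}

We write $\|\cdot\|$ for the $\ell_q$ norm and $\one_j$ for the $j$-th standard basis vector. A mechanism for $n$ agents is a map $\A:(\R^d)^n\to\R^d$. It is \emph{strategyproof} if $\|\A(x)-x_i\|\le\|\A(x_i',x_{-i})-x_i\|$ for all $x$, $i$ and $x_i'$. It is \emph{anonymous} if permuting the reports does not change the outcome.

Let $\phi$ be a norm on $\R^n$ that is monotone and symmetric, meaning invariant under sign changes and permutations of coordinates. The social cost of a facility $f$ is $\cost_\phi(f,x)=\phi(\|f-x_1\|,\dots,\|f-x_n\|)$. A mechanism has \emph{ratio at most $R$} if $\cost_\phi(\A(x),x)\le R\cdot\cost_\phi(f,x)$ for all $x$ and $f$. Outside Section~\ref{sec:norms}, $\phi$ is the $p$-norm.

\subsection{Coordinate-wise Median}

The CM mechanism $\M$ returns the $\lceil n/2\rceil$-th smallest report in each coordinate, and it is strategyproof. Replicating every agent the same number of times does not change its outcome. When we compare $\M(x)$ with a facility $f\ne\M(x)$, we translate and scale so that
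\[
\M(x)=0\qquad\text{and}\qquad\|f\|=1 .
\]

\section{An Exact Program}\label{sec:program}

Let $q<\infty$. A \emph{type} is a pair $(X,w)\in[0,1]\times[0,\infty)$. To each type we associate
\[
u=X^{1/q}+w\qquad\text{and}\qquad v=(1-X+w^q)^{1/q},
\]
which stand for an agent's distances to $0$ and to $f$. Note that $u\le v+1$. A finitely supported distribution on types is \emph{feasible} if $\E X\le1/2$.

\begin{lemma}\label{lem:types}
If $\M(x)=0$ and $\|f\|=1$, then the agents can be given types $(X_i,w_i)$ such that $\sum_iX_i\le n/2$, $\|x_i\|\le u_i$ and $\|x_i-f\|\ge v_i$.
\end{lemma}

\begin{proof}
Let $f^{(i)}$ agree with $f$ on the coordinates $j$ with $x_{ij}f_j>0$ and vanish elsewhere. Set $X_i=\|f^{(i)}\|^q$ and $w_i=\|x_i-f^{(i)}\|$. Each coordinate is kept for at most $n/2$ agents, so $\sum_iX_i\le n/2$. The triangle inequality gives $\|x_i\|\le u_i$. On a discarded coordinate we have $|x_{ij}-f_j|^q\ge|x_{ij}|^q+|f_j|^q$, so $\|x_i-f\|^q\ge w_i^q+1-X_i$.
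\end{proof}

\begin{lemma}\label{lem:realize}
Take a feasible distribution whose probabilities are rational and whose values of $X$ are positive rationals. Then there are $x$ and $f$ with $\M(x)=0$ such that, for a uniformly random agent $i$, the pair $(\|x_i\|,\|x_i-f\|)$ is distributed as $(u,v)$.
\end{lemma}

\begin{proof}
Let $d$ be a common denominator of the values of $X$, and let $f=d^{-1/q}(1,\dots,1)$. For each type and each of the $d$ cyclic shifts $S$ of $\{1,\dots,Xd\}$, place agents at $(1+wX^{-1/q})f_S$, in number proportional to the probability of the type. Here $f_S$ is $f$ restricted to $S$. These agents are at distance $u$ from $0$ and $v$ from $f$. Each coordinate is positive for a fraction $\E X\le1/2$ of the agents and zero for the rest, so $\M(x)=0$.
\end{proof}

For $p<\infty$, the two lemmas and continuity give
\begin{equation}\label{eq:program}
\rho(p,q)^p=\sup\big\{\E u^p/\E v^p:\ \text{the distribution is feasible}\big\}.
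\end{equation}
The fraction in \eqref{eq:formula} is the objective value of the feasible distribution that gives the types $(\theta,w)$ and $(1,z)$ weights in the proportion $1:(1-2\theta)$. We call this a \emph{two-type distribution}. The choices $(\theta,w,z)=(0,0,1)$ and $(\theta,w)=(1/2,2^{-1/q})$ show that $\rho(p,q)\ge2^{1-1/\max(p,q)}$. To prove that some two-type distribution is optimal, we use duality.

\begin{lemma}\label{lem:dual}
Let $p,q<\infty$, $(p,q)\ne(1,1)$ and $R=\rho(p,q)$. There is $\mu\ge2$ such that
\[
L(X,w):=R^pv^p-u^p+\mu\,(X-\tfrac12)\ge0\qquad\text{for all types.}
\]
Moreover, $L$ vanishes either at a type with $X=1/2$, or at two types with $X_1<1/2<X_2$.
\end{lemma}

\begin{proof}
We have $1<R\le3$, the upper bound being that of \citet{H26}. Hence $H(X)=\min_{w\ge0}(R^pv^p-u^p)$ is well defined, continuous and nonincreasing. Let $\varepsilon$ be the value at $1/2$ of its lower convex envelope. This is the least value of $\E H(X)$ subject to $\E X=1/2$, and it is attained on at most two points. By \eqref{eq:program}, $\varepsilon\ge0$.

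Every feasible distribution satisfies
\[
\frac{\E u^p}{\E v^p}\le\min\Big\{R^p-\frac{\varepsilon}{\E v^p},\ \big(1+(\E v^p)^{-1/p}\big)^p\Big\}.
\]
If $\varepsilon>0$, the right side is bounded away from $R^p$, contradicting \eqref{eq:program}. So $\varepsilon=0$. Let $-\mu$ be the slope of a line supporting the envelope at $1/2$. Then $L\ge0$, with equality at the types that attain $\varepsilon$. Finally, $L(1,0)\ge0$ gives $\mu\ge2$.
\end{proof}

\section{$p$-Norm Social Costs in $\ell_q(\R^d)$}

Let $p,q<\infty$ and $r=p/q$. If $L$ has no zero with $1/2<X<1$, then the zeros given by Lemma~\ref{lem:dual} support a two-type distribution of value $R^p$, and \eqref{eq:formula} follows. We argue this way when $r>2$ or $r<1$. The middle range has a direct proof.

\subsection{The Case of $p/q\in[1,2]$}

\begin{proposition}\label{prop:middle}
If $1\le r\le2$, then $\rho(p,q)=2^{1-1/p}$ and \eqref{eq:formula} holds.
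\end{proposition}

\begin{proof}
It suffices to show that $2^{p-1}v^p-u^p\ge2^{p-1}(1-2X)$ for every type, and then to take expectations. Put $W=w^q$. By convexity $u^p\le2^{p-r}(X+W)^r$, so it is enough to prove
\[
(1-X+W)^r-2^{1-r}(X+W)^r\ge1-2X .
\]
If $X\ge1/2$, then $t=2X-1$ lies in $[0,1]$, and $2^{1-r}(X+W)^r=2^{1-r}(v^q+t)^r\le v^p+t^r\le v^p+t$, as required.

If $X\le1/2$, then $(1-X+W)^r-(X+W)^r$ is nondecreasing in $W$, so the left side is at least $(1-X)^r-X^r$. This function is concave on $[0,1/2]$ and equals $1-2X$ at both endpoints.
\end{proof}

\subsection{The Case of $p/q\in(2,\infty)$}

\begin{proposition}\label{prop:large}
If $r>2$, then \eqref{eq:formula} holds and $\rho(p,q)>2^{1-1/p}$.
\end{proposition}

\begin{proof}
Suppose that $L(X,w)=0$ with $1/2<X<1$. Put $c=w^q-X$, so that $v^q=1+c$. The function
\[
\ell(t)=L(tX,t^{1/q}w)=R^p(1+ct)^r-u^pt^r+\mu(tX-\tfrac12)
\]
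has a local minimum, of value $0$, at $t=1$. Let $a=R^pv^p/u^p$ and $b=-c/(1+c)$. The conditions $\ell(1)=0$, $\ell'(1)=0$ and $\ell''(1)\ge0$ read
\[
\mu(X-\tfrac12)=u^p(1-a),\qquad\mu X=ru^p(1+ab),\qquad ab^2\ge1 .
\]
The first gives $a<1$, so $|b|>1$. Since $b>-1$, we get $b>1$. Also $X\ge-c=b/(1+b)$. Therefore
\[
\frac{b-1}{2b}\le\frac{X-1/2}{X}=\frac{1-a}{r(1+ab)}\le\frac{1-b^{-2}}{r(1+b^{-1})}=\frac{b-1}{rb},
\]
which contradicts $r>2$. This proves \eqref{eq:formula}.

Now take $w=0$, $z=1$ and $\theta>0$ so small that $(1-\theta)^r<1-2\theta$. The numerator in \eqref{eq:formula} exceeds $2^p(1-2\theta)$, and the denominator is below $2(1-2\theta)$.
\end{proof}

\subsection{The Case of $p/q\in(0,1)$}

This case rests on a second-order computation, which we defer to Appendix~\ref{app:zeros}.

\begin{lemma}\label{lem:zeros}
If $r<1$, then $L$ has at most one zero with $X<1$. If this zero has $X=1/2$, then $R=2^{1-1/q}$. If it has $X<1/2$, then $\mu\ge2rR^p$.
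\end{lemma}

\begin{proposition}\label{prop:small}
If $r<1$, then \eqref{eq:formula} holds, and $\rho(p,q)=2^{1-1/q}$ if and only if $p\ge p_0(q)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dual}, $L$ has a zero with $X\le1/2$. By Lemma~\ref{lem:zeros} it has none with $1/2<X<1$, so \eqref{eq:formula} holds.

Let $R_0=2^{1-1/q}$ and $R_1^p=\max_{z\ge0}(1+z)^p/(r+z^p)$. We claim that $R>R_0$ if and only if $R_1>R_0$. If $R>R_0$, then $L$ has a zero with $X<1/2$ and a zero $(1,z)$. Hence $(1+z)^p=R^pz^p+\mu/2\ge R^p(z^p+r)$, and $R_1\ge R>R_0$. Conversely, for $\theta=(1-t)/2$ and $w=\theta^{1/q}$ the fraction in \eqref{eq:formula} is
\[
\frac{R_0^p(1-t)^r+t(1+z)^p}{1+tz^p}=R_0^p+t\big((1+z)^p-R_0^p(r+z^p)\big)+O(t^2).
\]
If $R_1>R_0$, this exceeds $R_0^p$ for a suitable $z$ and small $t>0$.

For $p=1$ we have $R_1=q>R_0$. For $p>1$, put $\tau=1/(p-1)$. H\"older's inequality gives $R_1^p=(1+r^{-\tau})^{p-1}$, so $R_1\le R_0$ if and only if
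\[
\ln\Big(1+\big(\tfrac{q}{1+1/\tau}\big)^\tau\Big)-(1+\tau)\big(1-\tfrac1q\big)\ln2\le0 .
\]
The left side is convex in $\tau$, because $\tau\ln(1+1/\tau)$ is concave. At $\tau=1/(q-1)$ it vanishes, with derivative $(1-1/q)(1/2-\ln2)<0$. It tends to infinity with $\tau$, since $\ln q>(1-1/q)\ln2$. Thus \eqref{eq:p0} has a unique solution in $(1,q)$, and the inequality holds exactly when $p\ge p_0(q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Propositions~\ref{prop:middle}, \ref{prop:large} and~\ref{prop:small} cover finite $p$ and $q$.

Let $p=\infty$ and $q<\infty$. In Lemma~\ref{lem:types} some agent has $X_i\le1/2$, so $\max_iv_i\ge2^{-1/q}$. Since $u_i\le v_i+1$, the ratio is at most $1+2^{1/q}$. Two-type distributions with $w=0$, $z=2^{-1/q}$ and rational $\theta\uparrow1/2$ approach this value, by Lemma~\ref{lem:realize}.

Let $q=\infty$, and write $u_i=\|x_i\|$ and $v_i=\|x_i-f\|$. Some coordinate of $f$ is $\pm1$, so at least half of the agents have $v_i\ge1$. For $p=\infty$ this bounds the ratio by $2$. For $p<\infty$, let $R^p\ge2^p$ be the maximum in the statement. Since $u_i\le v_i+1$, every agent has $R^pv_i^p-u_i^p\ge2^p-R^p$, and those with $v_i\ge1$ have $R^pv_i^p-u_i^p\ge R^p-2^p$. Summing gives the upper bound. For the lower bound, take $f=(1,\dots,1)$, one agent at each of $2\one_1,\dots,2\one_d$, and $d-2$ agents at $(1+z)f$. Then let $d\to\infty$, with $z=1$ if $p=\infty$. \qed

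\section{Monotone Symmetric Norm Objectives in $\R^d$}\label{sec:norms}

We deduce Theorem~\ref{thm:norms} from one inequality about a single type. Write $t_+=\max(t,0)$.

\begin{lemma}\label{lem:hinge}
Let $q<\infty$, $R=\max\{\rho(1,q),1+2^{1/q}\}$ and $t>0$, and put $m=(1-(R-1)t)_+$. Every type satisfies
\[
R(v-t)_+-(u-Rt)_+\ge m(1-2X).
\]
\end{lemma}

\begin{proof}
If $m=0$, then $u-Rt\le v+1-Rt\le v-t$ and we are done. So assume $m>0$, which forces $t<2^{-1/q}$. Put $b=(1-X)^{1/q}\le v$ and $y=\max(v,t)$. We must prove both
\[
\text{(i)}\quad R(v-t)_+\ge m(2b^q-1)\qquad\text{and}\qquad\text{(ii)}\quad Ry-u\ge m(1-2X).
\]
In (i) we may replace $v$ by $b$. For $b\le t$ the right side is negative. For $b\in[t,1]$ the left side is linear in $b$ and the right side is convex, so it remains to check $b=1$. There (i) says that $R\ge1+t$, which is true.

For (ii), first let $X\le1/2$. Lemma~\ref{lem:dual} with $p=1$ gives $\rho(1,q)v-u\ge1-2X$, and for $q=1$ this is an identity. This implies (ii).

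Now let $X>1/2$. If $(R-1)y\ge1$, then $Ry\ge y+1\ge u$ and (ii) holds. Otherwise put $m'=1-(R-1)y\le m$. It suffices to prove (ii) with $m'$ in place of $m$, which is the inequality $y+1-u\ge2m'b^q$. By concavity of the $q$-th root,
\[
u\le(1-b^q)^{1/q}+(y^q-b^q)^{1/q}\le1+y-\frac{b^q}{q}\,(1+y^{1-q}).
\]
As $m'\le1-2^{1/q}y$, it remains to show that $y^{1-q}+q\,2^{1+1/q}y\ge2q-1$. The weighted AM--GM inequality gives
\[
y^{1-q}+(q-1)2^{1+1/q}y\ge2q\cdot2^{-1/q^2}\ge\frac{2q}{1+1/q^2}\ge2q-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
The lower bound comes from $p=1$ and $p=\infty$ in Theorem~\ref{thm:exact}. For $q=\infty$ it equals $3$, which is the upper bound of \citet{H26}.

For $q<\infty$, take the types of Lemma~\ref{lem:types} and sum Lemma~\ref{lem:hinge} over the agents. This gives $\sum_i(u_i-Rt)_+\le R\sum_i(v_i-t)_+$ for all $t>0$, and by continuity for $t=0$. Choose $t$ to be the $k$-th largest $v_i$. The $k$ largest $u_i$ sum to at most $kRt+\sum_i(u_i-Rt)_+$, which is at most $R$ times the sum of the $k$ largest $v_i$. Since this holds for every $k$, Ky Fan dominance \citep{MOA11} gives $\phi(u)\le R\,\phi(v)$ for every monotone symmetric norm $\phi$.
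\end{proof}

\section{Optimality among Deterministic Mechanisms}\label{sec:optimal}

From now on $1\le p<\infty$ and $1<q<\infty$. For $u\in\R^d$, define the linear functional
\[
u^*(h)=\sum_j\sgn(u_j)|u_j|^{q-1}h_j .
\]
It is the derivative of $\|\cdot\|^q/q$ at $u$. The map $u\mapsto u^*$ is continuous, odd, positively homogeneous of degree $q-1$ and onto the dual space, and $u^*(u)=\|u\|^q$. A point $y$ of a closed convex set $D$ is nearest to $a$ if and only if $(a-y)^*(z-y)\le0$ for all $z\in D$, and this point is unique. Strict convexity also gives the following fact.
\begin{equation}\label{eq:strict}
\text{If $a'=y+t(a-y)$ with $0\le t<1$, $\ \|a-z\|\ge\|a-y\|$ and $\|a'-z\|\le\|a'-y\|$, then $z=y$.}
\end{equation}

\subsection{Reduction to Regular Anonymous Mechanisms}

Let $\A$ be strategyproof. The \emph{option set} $O_S(x_{-S})$ of a coalition $S$ is the set of outcomes it can produce when the other reports are $x_{-S}$. Moving agents one at a time gives two standard properties; the second uses \eqref{eq:strict}.
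\begin{itemize}
\item[(O1)] If all members of $S$ report $a$, the outcome is a point of $O_S(x_{-S})$ nearest to $a$. In particular, option sets are closed.
\item[(O2)] The outcome does not change when agents move toward it along straight segments.
\end{itemize}

\begin{definition}
A strategyproof mechanism is \emph{regular} if it is continuous, commutes with translations, and has convex option sets for all coalitions.
\end{definition}

The next two lemmas are proved in Appendices~\ref{app:regular} and~\ref{app:anonymous}.

\begin{lemma}\label{lem:regular}
If some strategyproof mechanism for $n$ agents has ratio at most $R$, then so does a regular one. If the first is anonymous, the second can be taken to be anonymous.
\end{lemma}

\begin{lemma}\label{lem:anonymous}
Suppose that for infinitely many $n$, some strategyproof mechanism for $n$ agents has ratio at most $R$. Then for every $N$, some anonymous strategyproof mechanism for $N$ agents has ratio at most $R$.
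\end{lemma}

\subsection{Two Free Agents}

We now describe the rule obtained by fixing all reports but two. For real $c$, let $[0,c]$ denote the interval with endpoints $0$ and $c$, whatever the sign of $c$.

\begin{lemma}\label{lem:two}
Let $G$ be an anonymous, continuous, strategyproof mechanism for two agents. Assume that its range $C$ is compact and convex, and that each option set $O(b)=G(\R^d,b)$ is convex. Then there are a point $g$, unit vectors $e_1,\dots,e_m$ with $e_j^*(e_l)=\delta_{jl}$, and nondegenerate compact intervals $I_j\ni0$, such that
\[
C=g+\sum_jI_je_j\qquad\text{and}\qquad O(b)=g+\sum_j[0,c_j(b)]\,e_j\quad\text{for all }b\in\R^d.
\]
Here $c_j(b)$ minimizes $\|b-g-se_j\|$ over $s\in I_j$. If $b\in C$, then $c_j(b)=e_j^*(b-g)$.
\end{lemma}

\begin{proof}
The outcome $G(a,b)$ is the point of $O(b)$ nearest to $a$, and also the point of $O(a)$ nearest to $b$. For $y\in C$ we have $y\in O(y)$ by (O1). Let $Q(y)$ be the closed convex cone generated by $y-O(y)$, and let $P(y)=\{u:u^*\ge0\text{ on }Q(y)\}$. Then
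\begin{equation}\label{eq:member}
y\in O(b)\iff G(y,b)=y\iff b-y\in P(y).
\end{equation}
Since $G$ is continuous, the relation $u\in P(y)$ is closed in $(y,u)$.

\paragraph{Step 1: option sets are nested.} Let $z\in O(y)$ and $z_s=y+s(z-y)$ with $0<s\le1$. Then $z_s\in O(y)$, so $y-z\in P(z_s)$ by \eqref{eq:member}. Letting $s\to0$ gives
\begin{equation}\label{eq:acute}
Q(y)\subseteq P(y).
\end{equation}
In particular, $Q(y)$ contains no line. Next we show that
\begin{equation}\label{eq:nested}
y\in O(b)\implies O(y)\subseteq O(b).
\end{equation}
Suppose that $z\in O(y)\setminus O(b)$. Choose $z'\notin O(b)$ strictly between $y$ and $z$, and put $w=G(z',b)$ and $u=z'-w\ne0$. We have $w\in O(z')$. By \eqref{eq:member} we also have $z\in O(z')$, because $z'-z$ is a positive multiple of $y-z$. So $u$ and $z'-z$ lie in $Q(z')$, and \eqref{eq:acute} gives $u^*(z'-z)\ge0$, that is, $u^*(y-z')\ge0$. But $w$ is the point of $O(b)$ nearest to $z'$ and $y\in O(b)$, so $u^*(y-z')=u^*(y-w)-\|u\|^q<0$. This proves \eqref{eq:nested}.

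Let $z\in O(y)$ and $u\in P(y)$. By \eqref{eq:member} and \eqref{eq:nested}, $z\in O(y+tu)$ for all $t>0$. Letting $t\to\infty$ gives $u\in P(z)$. Taking polar cones, we obtain
\begin{equation}\label{eq:monotone}
z\in O(y)\implies P(y)\subseteq P(z)\ \text{ and }\ Q(z)\subseteq Q(y).
\end{equation}
Finally, $O(G(a,b))\subseteq O(a)\cap O(b)$ by \eqref{eq:nested}. By compactness, all the sets $O(b)$ share a point $g$. We translate so that $g=0$.

\paragraph{Step 2: $O(y)$ is a box for $y\in C$.} If $z\in O(y)$, then $z\in Q(z)\subseteq Q(y)$, because $0\in O(z)$. Hence
\begin{equation}\label{eq:sandwich}
O(y)\subseteq Q(y)\cap(y-Q(y)).
\end{equation}
Let $V(y)$ be the common linear span of $O(y)$ and $Q(y)$. Interiors and boundaries below are relative to $V(y)$. We record three facts.
\begin{itemize}
\item[(a)] \emph{The point $y$ is interior to $Q(y)$.} By \eqref{eq:sandwich}, a functional that is nonnegative on $Q(y)$ and vanishes at $y$ must vanish on $O(y)$.
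\item[(b)] \emph{$P(y)\cap V(y)=Q(y)$.} Take $u\in P(y)\cap V(y)$ and an interior point $z$ of $O(y)$. For small $\varepsilon>0$ we have $z+\varepsilon u\in O(y)$. Also $z\in O(z+\varepsilon u)$, since $u\in P(z)$. So $u\in Q(z+\varepsilon u)\subseteq Q(y)$. The other inclusion is \eqref{eq:acute}.
\item[(c)] \emph{If $z$ is a boundary point of $O(y)$ and $y-z$ is interior to $Q(y)$, then $V(z)\subsetneq V(y)$.} Otherwise (b) and \eqref{eq:monotone} give $Q(z)=Q(y)$. Then for small $\varepsilon>0$ the point $z-\varepsilon(y-z)$ is interior to $O(z)$, and hence to $O(y)$. But $z$ lies strictly between this point and $y$, so $z$ is interior too.
\end{itemize}

Call a unit vector $e$ an \emph{axis} if $se\in C$ and $V(se)=\R e$ for some $s>0$. By \eqref{eq:sandwich} this means that $O(se)=[0,s]e$, and the same then holds for smaller $s>0$. Say that $e$ is an axis \emph{of} $O(b)$ if $O(b)$ contains a positive multiple of $e$. By \eqref{eq:member}, this happens if and only if $(b-se)^*(e)\ge0$ for small $s>0$, that is,
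\begin{equation}\label{eq:axis}
\text{an axis $e$ is an axis of $O(b)$}\iff b^*(e)>0 .
\end{equation}
Taking $b$ to be a small multiple of another axis $f\neq e$ gives $f^*(e)\le0$. If $e$ and $f$ are both axes of $O(y)$, then they lie in $Q(y)$, and \eqref{eq:acute} forces $f^*(e)=0$.

We claim that the axes of $O(y)$ span $V(y)$, and we use induction on $\dim V(y)$. Dimensions $0$ and $1$ are clear. In higher dimension, choose a functional $\psi$ that is positive on $Q(y)\setminus\{0\}$. For small $\varepsilon>0$, the section $O(y)\cap\{\psi=\varepsilon\}$ lies near $0$, spans $V(y)$, and is the convex hull of the boundary points of $O(y)$ that it contains. By (a), fact (c) applies to each such point $z$. So $z$ is in the span of the axes of $O(z)$, and these are axes of $O(y)$. This proves the claim.

Thus the axes $f_1,\dots,f_k$ of $O(y)$ form a basis of $V(y)$ with $f_j^*(f_l)=\delta_{jl}$. Each $f_j^*$ is nonnegative on $Q(y)$ by \eqref{eq:acute}, so $Q(y)$ is the cone generated by the $f_j$. The right side of \eqref{eq:sandwich} is therefore the box $\sum_j[0,f_j^*(y)]f_j$. If $O(y)$ were smaller, it would have a boundary point $z$ inside this box. Then $V(z)$, which contains $z$ and is spanned by some of the $f_j$, would equal $V(y)$. This contradicts (c). Hence $O(y)$ is the whole box.

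\paragraph{Step 3: one system of axes.} Let $e$ and $e'$ be linearly independent axes. For small $s,\varepsilon>0$, the point $y=s(e+\varepsilon e')$ lies in $C$, and $e$ is an axis of $O(y)$ by \eqref{eq:axis}. Since $y\notin\R e$, the box $O(y)$ has another axis $f$, and $0<f^*(y)=s\varepsilon f^*(e')$. This forces $f=e'$, so $e^*(e')=0$.

Hence all axes lie among $\pm e_1,\dots,\pm e_m$, where $e_1,\dots,e_m$ are axes with $e_j^*(e_l)=\delta_{jl}$. For $y$ in their span, write $y_j=e_j^*(y)$ and $\bx(y)=\sum_j[0,y_j]e_j$. For $y\in C$ we have shown that
\begin{equation}\label{eq:box}
O(y)=\bx(y)\qquad\text{and}\qquad P(y)=\{u:\ y_j\,u^*(e_j)\ge0\text{ for all }j\}.
\end{equation}
Let $I_j=\{s:se_j\in C\}$. By \eqref{eq:member}, $se_j\in O(b)$ if and only if $s\in[0,c_j(b)]$. For $b\in C$ this gives $c_j(b)=b_j$. For every $b$, it combines with \eqref{eq:nested} to give $O(b)\subseteq\bx(c(b))$, where $c(b)=\sum_jc_j(b)e_j$.

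\paragraph{Step 4: reports outside $C$.} By \eqref{eq:box}, $C\subseteq\sum_jI_je_j$. Suppose that some $c\in\sum_jI_je_j$ is not in $C$. Let $z$ be the point of $C$ nearest to $c$, and put $u=c-z$. Since $\sum_j(c_j-z_j)u^*(e_j)=\|u\|^q>0$, some term of this sum is positive. After changing the sign of $e_j$ if necessary, $c_j>z_j$ and $u^*(e_j)>0$. Since $z-z_je_j\in C$, we get $z_j\ge0$. So $z\in O(z+e_j)$ by \eqref{eq:member} and \eqref{eq:box}.

For $a=z+tu$ with $t>0$, the point $z$ is nearest to $a$ in $C$, so $G(a,z+e_j)=z$. Therefore $e_j^*\le z_j$ on $O(a)$. But for large $t$ we have $(a-c_je_j)^*(e_j)>0$, so $c_je_j\in O(a)$. This contradiction shows that $C=\sum_jI_je_j$.

Now fix $b$, and let $c=c(b)\in C$ and $z=G(c,b)\in\bx(c)$. Suppose that $z_j\ne c_j$, say $0\le z_j<c_j$. The point $z'=z+(c_j-z_j)e_j$ satisfies $z\in O(z')\subseteq O(c)$, so $G(z',b)=z$. Then $e_j^*\le z_j$ on $O(b)$, although $c_je_j\in O(b)$. Hence $z=c$. So $c\in O(b)$, and $O(b)=\bx(c)$ by \eqref{eq:nested}.
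\end{proof}

\subsection{Rigidity}

A \emph{frame} is a basis $e_1,\dots,e_d$ of unit vectors with $e_j^*(e_l)=\delta_{jl}$ that has the following form. For $q=2$, it is any orthonormal basis. For $q\ne2$, each vector is $\pm\one_i$ or $2^{-1/q}(\pm\one_i\pm\one_j)$. For a frame vector $e$, the reflection $u\mapsto u-2e^*(u)e$ is an isometry; when $q\neq2$ it is a signed permutation. Consequently,
\begin{equation}\label{eq:line}
s\mapsto\|u-se\|\ \text{ has its unique minimum at }s=e^*(u).
\end{equation}
For $q\ne2$, the vectors that occur here are the symmetric points for Birkhoff--James orthogonality \citep[see][]{B22}. We prove the version of that fact that we need.

\begin{proposition}\label{prop:rigid}
Let $\A$ be a regular anonymous mechanism for $N\ge2$ agents, in which every pair of agents has bounded option sets. Then there are a frame and integers $k_1,\dots,k_d$ such that, for every $x$ and $l$, the coordinate $e_l^*(\A(x))$ is the $k_l$-th largest of $e_l^*(x_1),\dots,e_l^*(x_N)$.
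\end{proposition}

\begin{proof}
For each $j\ne1$, Lemma~\ref{lem:two} applies to agents $1$ and $j$ with the other reports fixed. In particular, every option set $O_1(x_{-1})$ is a box.

\paragraph{Some box has full dimension.} By continuity, the set of $x_{-1}$ at which $O_1(x_{-1})$ has the largest possible dimension is open. Take a product of open balls inside this set. Let one report $x_j$ move within its ball. The numbers $c_l(x_j)$ vary continuously, and the number of nonzero ones is constant. So the same ones stay nonzero, and the affine hull of the box does not change. This hull is therefore constant on the whole product. Since $\A$ commutes with translations, the hull is invariant under all small translations, so it is $\R^d$.

\paragraph{Its edges form a frame.} Apply Lemma~\ref{lem:two} at such a profile, so that $m=d$. For $q=2$ the $e_l$ are orthonormal. Let $q\ne2$, and consider one of the vectors, say $e=e_1$, with standard coordinates $(a_1,\dots,a_d)$. Take $s$ in the interior of $I_1$ and $h\in\sum_{l\ge2}I_le_l$. Then $c_1(g+se+h)=s$, so first-order optimality gives $h^*(e)=0$. Thus, in standard coordinates,
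\[
\sum_ia_i\sgn(h_i)|h_i|^{q-1}=0
\]
on a nonempty open subset of the hyperplane $\ker e^*$.

Suppose that $a_i,a_j\ne0$ for two indices $i\ne j$. We may shrink the open set so that every coordinate of $h$ has constant nonzero sign on it. The gradient of the left side, which is proportional to $(a_i|h_i|^{q-2})_i$, must be a multiple of $e^*=(a_i|a_i|^{q-2})_i$. As $q\ne2$, this gives $h_i/a_i=\pm h_j/a_j$ with a fixed sign. This linear equation holds on an open subset of $\ker e^*$, so it defines that hyperplane. Hence $e$ is supported on $\{i,j\}$, and $|a_i/a_j|^{q-1}=|a_j/a_i|$. So $|a_i|=|a_j|$, as required.

\paragraph{Each coordinate is an order statistic.} Fix a vector $e$ of this frame and a level $\lambda\in\R$. Call $x_{-1}$ \emph{good} if the box $O_1(x_{-1})$ has an edge parallel to $e$, and $\lambda$ is interior to the interval $e^*(O_1(x_{-1}))$. Translating the full-dimensional box shows that a good profile exists.

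Let $x_{-1}$ be good, and apply Lemma~\ref{lem:two} to agents $1$ and $j$. Up to sign, $e$ is one of the vectors in that lemma. By \eqref{eq:line} there is a compact interval $I\ni e^*(g)$ with the following property: for every $b$, the endpoints of $e^*(O(b))$ are $e^*(g)$ and the point of $I$ nearest to $e^*(b)$. Goodness says that $\lambda$ is interior to $I$ and lies strictly between $e^*(g)$ and $e^*(x_j)$. So the profile stays good if $x_j$ is replaced by any point strictly on the same side of the hyperplane $\{e^*=\lambda\}$.

Suppose that one good profile has $k-1$ reports above this hyperplane. By the last paragraph and anonymity, every profile with $k-1$ reports strictly above it and $N-k$ strictly below it is good. By translation, the same $k$ works for every $\lambda$.

Finally, let the numbers $e^*(x_i)$ be distinct. By anonymity we may assume that the $k$-th largest is $e^*(x_1)$, and we take this as $\lambda$. The outcome $y=\A(x)$ is the point of $O_1(x_{-1})$ nearest to $x_1$. This box contains $y+e^*(x_1-y)e$, so \eqref{eq:line} gives $e^*(y)=\lambda$. Ties follow by continuity.
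\end{proof}

\subsection{Proof of Theorem~\ref{thm:optimal}}

The upper bound is achieved by CM. For the lower bound, let $R>\liminf_n\beta_{n,d}(p,q)$. Put $d'=d$ if $q=2$, and $d'=\lceil d/2\rceil$ otherwise. Fix any profile in $\ell_q(\R^{d'})$, and replicate it until it has $N>2R^p+2$ agents. We show that CM has ratio at most $R$ on this profile.

By Lemmas~\ref{lem:anonymous} and~\ref{lem:regular}, some regular anonymous mechanism $\A$ for $N$ agents in $\ell_q(\R^d)$ has ratio at most $R$. If $y\in O_{\{1,2\}}(x_3,\dots,x_N)$, then $\A(y,y,x_3,\dots,x_N)=y$. Comparing with the facility $0$ gives
\[
\sum_{i\ge3}\|y-x_i\|^p\le R^p\Big(2\|y\|^p+\sum_{i\ge3}\|x_i\|^p\Big).
\]
Since $N-2>2R^p$, this bounds $\|y\|$. So Proposition~\ref{prop:rigid} applies.

Some $d'$ vectors of the frame are the standard basis of an isometric copy of $\ell_q(\R^{d'})$. This is clear for $q=2$. For $q\ne2$, the relations $e_j^*(e_l)=\delta_{jl}$ force two frame vectors with overlapping supports to have the same two-element support. So at least $\lceil d/2\rceil$ of them have pairwise disjoint supports. We place our profile $x$ in this copy.

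Let $\sigma$ range over the $2^d$ isometries that change signs of frame coordinates. Each point $\sigma\A(\sigma x)$ has social cost on $x$ at most $R$ times the optimum. Its $l$-th frame coordinate is the $k_l$-th largest or the $k_l$-th smallest of the reported ones, according to the $l$-th sign. The median lies between these two values. So the CM outcome is a convex combination of the $2^d$ points. Social cost is convex in the facility, so CM has ratio at most $R$ on $x$. Hence $\rho_{d'}(p,q)\le R$. \qed

\begin{remark}\label{rem:sharp}
For $p=\infty$, a dictatorship has ratio $2<1+2^{1/q}$, so finiteness of $p$ is needed.

Also, CM need not be optimal in a fixed dimension when $q\ne2$. In the plane, take medians in the coordinates $(s,t)$ of $u=s(1,1)+t(1,-1)$. This rule is strategyproof, because $\|u\|$ is monotone in $|s|$ and $|t|$. It minimizes the sum of the $\ell_\infty$ distances, because $\|u\|_\infty=|s|+|t|$. So for $p=1$ its ratio is at most $2^{1/q}$. For $q>2$ this is below $\rho_2(1,q)=2^{1-1/q}$. \citet{H26} asked whether CM is optimal in the plane throughout the regime $p<q$, and this example shows that it is not.
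\end{remark}

\section{Conclusion}

\subsection{Discussion and Future Directions}

We have determined the dimension-independent ratio of CM for all $p$ and $q$. For $p<\infty$ and $1<q<\infty$, it is also the best that deterministic strategyproofness allows. Two questions remain open here.

First, the proof of Theorem~\ref{thm:optimal} needs a smooth, strictly convex norm. For $q=1$ and $p\le2$, optimality follows from Theorem~\ref{thm:exact} and the two-agent lower bound of \citet{H26}. We do not know whether CM is optimal for $q=1$ and $2<p<\infty$, or for $q=\infty$ and $p<\infty$.

Second, outside the range $p_0(q)\le p\le2q$ we have computed only the limit of $\rho_d(p,q)$ as $d\to\infty$. Its value in a fixed dimension $d\ge3$ depends on which sign patterns can be balanced, and our program does not capture this.

\appendix

\section{Proof of Lemma~\ref{lem:zeros}}\label{app:zeros}

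Here $1\le p<q$. In the variables $a=X^{1/q}$ and $w$,
\[
L=R^p(1-a^q+w^q)^r-(a+w)^p+\mu(a^q-\tfrac12).
\]
Consider a zero with $a<1$. It is a minimum of $L$. If exactly one of $a,w$ vanishes, the partial derivative in that variable is $-pu^{p-1}<0$. Also $L(a,0)-L(0,0)=-a^p+O(a^q)$ is negative for small $a>0$. Hence $a,w>0$.

\paragraph{First-order conditions.} Put $s=w/a$, $\sigma=s^{q-1}$ and $A=R^pv^{p-q}$, so that $v^q=1+X(s\sigma-1)$. The two partial derivatives vanish when
\[
u^{p-1}=Aw^{q-1}\qquad\text{and}\qquad\mu=rA(1+\sigma).
\]
Then $u^p=AX\sigma(1+s)$, and the equation $L=0$ becomes $1-X(1+\sigma)+r(1+\sigma)(X-\frac12)=0$. So the zero is determined by $s$, through
\[
X=X(s):=\frac1{1-r}\Big(\frac1{1+\sigma}-\frac r2\Big).
\]
The function $X(s)$ is strictly decreasing, and $X(1)=1/2$. We regard $v$ as a function of $s$ on the interval $J=\{s>0:0<X(s)<1\}$. At a zero,
\begin{equation}\label{eq:Lambda}
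\frac{\mu}{rR^p}=\Lambda(s):=(1+\sigma)\,v^{p-q}.
\end{equation}

\paragraph{Second-order condition.} Using the first-order conditions, the second derivative of $L/p$ in the direction $(\dot a,\dot w)$ is
\[
(q-1)u^{p-1}\Big(\frac{\dot a^2}{a}+\frac{\dot w^2}{w}\Big)-(p-1)u^{p-2}(\dot a+\dot w)^2-(q-p)\frac{A}{v^q}\big(w^{q-1}\dot w-a^{q-1}\dot a\big)^2 .
\]
Put $\xi=\dot a+\dot w$, $\eta=\dot w-s\dot a$ and $\kappa=(q-p)/(q-1)\in(0,1]$. After division by $(q-p)u^{p-2}$, this quadratic form becomes
\[
\xi^2+\frac{\eta^2}{\kappa s}-\frac{X}{\sigma(1+s)v^q}\big((s\sigma-1)\xi+(1+\sigma)\eta\big)^2 .
\]
It is nonnegative for all $\xi,\eta$ if and only if $X\big((s\sigma-1)^2+\kappa s(1+\sigma)^2\big)\le\sigma(1+s)v^q$. Substituting for $v^q$, this says that
\[
\Psi(s):=X(s)\cdot\frac{1+\sigma}{\sigma}\cdot\frac{1+\kappa s-(1-\kappa)s\sigma}{1+s}\le1 .
\]
On $J$ the first two factors are positive and strictly decreasing, and the third is nonincreasing. So if $\Psi(s_0)\le1$, then $\Psi(s)<1$ for all $s>s_0$ in $J$.

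\paragraph{Uniqueness.} We have $X'=-\sigma'/((1-r)(1+\sigma)^2)$, $(s\sigma)'=q\sigma$ and $(q-p)\sigma=\kappa s\sigma'$. Therefore
\[
(\ln\Lambda)'=\frac{\sigma'}{(1+\sigma)^2v^q}\Big((1+\sigma)v^q+s\sigma-1-\kappa sX(1+\sigma)^2\Big)=\frac{\sigma'\,\sigma(1+s)}{(1+\sigma)^2v^q}\,(1-\Psi).
\]
So $\Lambda$ is strictly increasing to the right of any $s_0\in J$ with $\Psi(s_0)\le1$. By \eqref{eq:Lambda}, there is at most one zero with $X<1$.

If this zero has $X=1/2$, then $s=1$, $v=1$ and $R=u=2^{1-1/q}$. If it has $X<1/2$, then $s>1$. Since $\Psi(1)=\kappa\le1$, we get $\Lambda(s)\ge\Lambda(1)=2$, so $\mu\ge2rR^p$. \qed

\section{Proofs from Section~\ref{sec:optimal}}

If $\A$ has ratio at most $R$, then comparing with the facility $0$ gives
\begin{equation}\label{eq:bounded}
\|\A(x)\|\le(R+1)\max_i\|x_i\| .
\end{equation}
Strategyproofness, anonymity and the bound on the ratio are preserved by pointwise limits, and by conjugation with translations and dilations. Limits of bounded sequences, including pointwise limits of mechanisms, are taken along a fixed nonprincipal ultrafilter. For a point $y$ and a profile $\xi$, we write $y+\xi$ for the profile $(y+\xi_i)_i$.

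\subsection{Proof of Lemma~\ref{lem:regular}}\label{app:regular}

We first record a stability property. Let $\A_m\to\A$ pointwise, where each $\A_m$ is strategyproof with ratio at most $R$. Then
\begin{equation}\label{eq:stable}
x^m\to y+2\xi\ \text{ and }\ \A_m(x^m)\to y\quad\implies\quad\A(y+\xi)=y .
\end{equation}
To see this, replace the reports $x_i^m$ by $y+\xi_i$ one at a time. Suppose that the outcomes tend to $y$ before a replacement and to $z$ after it. Strategyproofness in both directions gives the hypotheses of \eqref{eq:strict} with $a=y+2\xi_i$ and $a'=y+\xi_i$. So $z=y$.

Let $Z_y^k(\A)$ be the set of profiles $\xi$ with at most $k$ nonzero entries such that $\A(y+\xi)=y$. Call $\A$ \emph{$k$-regular} if this set does not depend on $y$ and is closed under multiplication by positive scalars. A mechanism of finite ratio is unanimous, so it is $0$-regular. Let $\A$ be $k$-regular.

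\paragraph{Coalitions of size at least $n-k$ have convex option sets.} Let $D=O_S(x_{-S})$ with $|S|\ge n-k$. By (O1), $y\in D$ if and only if $(0_S,x_{-S}-y)\in Z_y^k$. So $D$ commutes with translations and dilations of $x_{-S}$.

Take $a\notin D$, and let $y$ be the outcome when all members of $S$ report $a$. Move the other agents toward $y$, scaling their offsets by $t\in(0,1)$. By (O2), $y$ is a point of $y+t(D-y)$ nearest to $a$. Letting $t\to0$ gives $(a-y)^*(z-y)\le0$ for all $z\in D$. So a half-space separates $a$ from $D$, and $D$ is convex.

\paragraph{Each $Z_y^{k+1}$ is a cone.} Assume that $k<n$. Let $\xi\in Z_y^{k+1}$ have support $U\cup\{i\}$ with $i\notin U$, and let $B$ be the set of remaining agents. Keep the agents of $U$ at their reports in $y+\xi$. The option set $D$ of $B\cup\{i\}$ is convex and contains $y$. Let $O\ni y$ be the option set of agent $i$ when $B$ reports $y$.

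Let agent $i$ report any point $a$, with outcome $z\in O$. For $0<\varepsilon<1$, move $B$ to $b=z+\varepsilon(y-z)$. By (O2) the outcome remains $z$. Since $b\in D$, agent $i$ could obtain $b$ by reporting it. So $\|a-z\|\le\|a-b\|$. Letting $\varepsilon\to0$ gives $(a-z)^*(y-z)\le0$, that is, $(a-z)^*(a-y)\ge\|a-z\|^q$. Hence, if $a\notin O$, then moving $a$ slightly toward $y$ strictly decreases its distance to $O$.

It follows that $O$ contains the segment from $y$ to any $w\in O$. Indeed, suppose that a point of the segment has distance $\delta>0$ from $O$. Walk from it toward $w$ until the distance first equals $\delta/2$. Stepping back toward $y$ from there increases the distance, a contradiction.

Since $y$ is a point of $O$ nearest to $y+\xi_i$, we get $\xi_i^*(w-y)\le0$ for all $w\in O$. So $y$ is the unique point of $O$ nearest to $y+t\xi_i$, for every $t>0$. Thus any entry of $\xi$ can be rescaled, and $Z_y^{k+1}$ is a cone.

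\paragraph{Passing to a $(k+1)$-regular mechanism.} Write $Z_y=Z_y^{k+1}(\A)$. These sets are cones, so \eqref{eq:stable} with $\A_m=\A$ shows that the relation $\xi\in Z_y$ is closed in $(y,\xi)$. Hence $y\mapsto\dist(\xi,Z_y)$ is lower semicontinuous for each $\xi$. By Baire's theorem, there is a point at which this function is continuous for every $\xi$ in a countable dense set, and therefore for every $\xi$. Translate this point to $0$.

Let $\A_m(x)=m\A(x/m)$, so that $Z_y^{k+1}(\A_m)=Z_{y/m}$, and let $\A'=\lim_m\A_m$. We claim that $Z_y^{k+1}(\A')=Z_0$ for all $y$.

If $\xi\in Z_0$, then $2\xi$ is a limit of profiles in $Z_{y/m}$, and \eqref{eq:stable} gives $\A'(y+\xi)=y$. Conversely, let $\xi\in Z_y^{k+1}(\A')$, and put $y^m=\A_m(y+\xi)$, so that $y^m\to y$. Move the agents with $\xi_i=0$ to $y^m$. By (O2) this produces profiles $\xi^m\in Z_{y^m/m}$ with $\xi^m\to\xi$. So $\xi\in Z_0$, and $\A'$ is $(k+1)$-regular.

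After $n$ rounds we reach an $n$-regular mechanism. It commutes with translations, and all its option sets are convex. Its graph is closed by \eqref{eq:stable} and the cone property, so it is continuous by \eqref{eq:bounded}. \qed

\subsection{Proof of Lemma~\ref{lem:anonymous}}\label{app:anonymous}

We split the agents into $N$ groups and fix a small set of them at the origin, as in \citet{J26}. To make the groups interchangeable, we use concentration of measure as a Ramsey principle, in the manner of \citet{GM83}.

Fix a finite set $\mathcal X\subset(\R^d)^N$ and $\eta>0$. By compactness in the topology of pointwise convergence, it suffices to find a strategyproof mechanism $G$ for $N$ agents, with ratio at most $R$, such that
\begin{equation}\label{eq:almost}
\|G(x\circ\pi)-G(x)\|\le4\eta\qquad\text{for all }x\in\mathcal X\text{ and all permutations }\pi\text{ of }[N].
\end{equation}
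Here $(x\circ\pi)_k=x_{\pi(k)}$.

Let $\A$ be a mechanism for $n$ agents with ratio at most $R$, where $n$ is large. By Lemma~\ref{lem:regular} we may take $\A$ to be regular. For $\omega\in[N]^n$ and $T\subseteq[n]$, let $G_{\omega,T}(x)$ be the outcome of $\A$ when the agents in $T$ report $0$ and every other agent $i$ reports $x_{\omega_i}$. By (O1), $G_{\omega,T}$ is strategyproof. Define
\[
\Phi(\omega,T)=\sum_{x\in\mathcal X}\|G_{\omega,T}(x)\| .
\]
By \eqref{eq:bounded}, $\Phi$ is at most a constant $K$ that does not depend on $n$.

If $T\subseteq T'$, then $G_{\omega,T'}(x)$ is the point nearest to $0$ in a convex set that contains $G_{\omega,T}(x)$. So every term of $\Phi$ is nonincreasing in $T$. By uniform convexity there is $\delta>0$, independent of $n$, such that for $T\subseteq T'$,
\begin{equation}\label{eq:close}
\Phi(\omega,T)-\Phi(\omega,T')\le\delta\implies\|G_{\omega,T}(x)-G_{\omega,T'}(x)\|\le\eta\quad\text{for all }x\in\mathcal X.
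\end{equation}

Let $m_j=(2\cdot N!)^jn^{2/3}$ and $\Phi_j(\omega)=\min_{|T|\le m_j}\Phi(\omega,T)$. These functions lie in $[0,K]$ and are nonincreasing in $j$. So for uniformly random $\omega$, some $j\le2K/\delta$ has $\E[\Phi_j-\Phi_{j+1}]\le\delta/2$. Then at least half of all $\omega$ satisfy $\Phi_j(\omega)-\Phi_{j+1}(\omega)\le\delta$. For each of these, let $T_\omega$ attain $\Phi_j(\omega)$. By the pigeonhole principle there are a set $\Omega$ of such $\omega$, and points $(y_x)_{x\in\mathcal X}$, with
\[
\|G_{\omega,T_\omega}(x)-y_x\|\le\eta\qquad\text{for all }\omega\in\Omega\text{ and }x\in\mathcal X,
\]
where the probability of $\Omega$ is bounded below by a positive constant independent of $n$.

By the bounded differences inequality \citep{McD89}, a random $\omega$ is within Hamming distance $n^{2/3}$ of $\Omega$ with probability $1-o(1)$. So we can choose $\omega$ with two properties. First, it uses every label $n/N+o(n)$ times. Second, for every $\pi$, the labeling $\pi\circ\omega$ is within distance $n^{2/3}$ of some $\omega^\pi\in\Omega$. Put
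\[
T=\bigcup_\pi\big(T_{\omega^\pi}\cup\{i:\omega_i^\pi\ne\pi(\omega_i)\}\big).
\]
Then $|T|\le N!\,(m_j+n^{2/3})\le m_{j+1}=o(n)$. For $x\in\mathcal X$ we have $G_{\omega,T}(x\circ\pi)=G_{\omega^\pi,T}(x)$. By \eqref{eq:close}, this point is within $\eta$ of $G_{\omega^\pi,T_{\omega^\pi}}(x)$, and hence within $2\eta$ of $y_x$. So $G_{\omega,T}$ satisfies \eqref{eq:almost}.

Finally, let $n_k=n/N+o(n)$ be the number of agents outside $T$ with label $k$. For all $x$ and $f$,
\[
\sum_kn_k\|G_{\omega,T}(x)-x_k\|^p\le R^p\Big(\sum_kn_k\|f-x_k\|^p+|T|\,\|f\|^p\Big).
\]
Divide by $n$ and take a pointwise limit as $n\to\infty$. The limit $G$ is strategyproof, has ratio at most $R$, and satisfies \eqref{eq:almost}. \qed

\end{document}
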